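\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[BLD maps without path lifting]{An elementary proof of the characterization of mappings of bounded length distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj{\l}asz and Malekzadeh showed that a continuous mapping is $M$-BLD exactly when it distorts the lengths of rectifiable curves by a factor of at most $M$ and has non-negative Jacobian. We give a short proof of both implications. One follows from Fubini's theorem. The other, previously derived from Reshetnyak's theorem and path lifting, follows from one integration by parts. The equivalence of the analytic and geometric definitions of BLD mappings is proved along the way.
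\end{abstract}

\maketitle

\section{Introduction}

Mappings of bounded length distortion (BLD) go back to Martio and V\"ais\"al\"a \cite{MV}, who described them in two ways. Throughout, $\Omega\subset\R^n$ is a domain and $M\geq 1$.

\medskip
\noindent
{\bf Analytic definition.}
We call $f:\Omega\to\R^n$ an {\em $M$-BLD mapping} if it is locally Lipschitz and, at almost every $x\in\Omega$, we have $J_f(x)\geq 0$ and
\begin{equation}
\label{der}
M^{-1}|h|\leq |Df(x)h|\leq M|h|
\quad\text{for all $h\in\R^n$.}
\end{equation}

\noindent
{\bf Geometric definition.}
Here one asks that $f$ be continuous, open, discrete and sense-preserving, and that every curve $\gamma$ in $\Omega$ satisfy
\begin{equation}
\label{len}
M^{-1}\ell(\gamma)\leq \ell(f\circ\gamma)\leq M\ell(\gamma).
\end{equation}

In these definitions $J_f=\det Df$ and $\ell$ is the length. {\em Open} means that images of open sets are open, and {\em discrete} means that each fiber $f^{-1}(y)$ consists of isolated points. {\em Sense-preserving} means that $\deg(f,D,y)>0$ whenever $D\Subset\Omega$ is a domain and $y\in f(D)\setminus f(\partial D)$.

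The two definitions agree by \cite[Theorem~2.16]{MV}. Haj{\l}asz and Malekzadeh \cite{HM} found that the three topological conditions may be traded for the inequality $J_f\geq 0$. Their proof has two halves. To pass from \eqref{len} to \eqref{der}, they restrict $Df$ to a large set on which it is continuous, take a density point of this set, and use polar coordinates in a thin cone to find a segment that is shortened too much. For the converse they rely on \cite{MV}. There the mapping is open and discrete by Reshetnyak's theorem on quasiregular mappings \cite{Re}, and the lower bound in \eqref{len} is then obtained by lifting paths.

We replace both halves. The first statement is \cite[Theorem~1.1]{HM}, except that only segments are needed in the hypothesis.

\begin{theorem}
\label{T1}
Let $f:\Omega\to\R^n$ be continuous, and assume \eqref{len} for all line segments $\gamma$ in $\Omega$. Then $f$ is locally Lipschitz and \eqref{der} holds at almost every $x\in\Omega$.
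\end{theorem}

The second statement contains the main result of \cite{HM}, whichever definition of BLD is adopted, as well as the equivalence proved in \cite{MV}.

\begin{theorem}
\label{T2}
For a continuous mapping $f:\Omega\to\R^n$ the following conditions are equivalent, with the same $M$.
\begin{itemize}
\item[(a)] Every rectifiable curve in $\Omega$ satisfies \eqref{len}, and $J_f\geq 0$ a.e.
\item[(b)] $f$ is $M$-BLD according to the analytic definition.
\item[(c)] $f$ is $M$-BLD according to the geometric definition.
\end{itemize}
\end{theorem}

The Jacobian in (a) exists a.e.\ by Theorem~\ref{T1}. The condition on its sign cannot be dropped, as the fold $(x,y)\mapsto(|x|,y)$ from \cite{HM} shows.

Theorem~\ref{T1} takes a few lines: we slice by parallel lines, one direction at a time. For (b)$\Rightarrow$(c) the main point is Lemma~\ref{L}. Roughly, it says that when a set in the target is translated by $v$, its preimage moves by at most $M|v|$. Using the lemma for one vector $v$ gives openness, and averaging it over $v$ gives discreteness. These two steps yield the lower bound in \eqref{len}.

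\begin{remark}
The proofs use only basic real analysis: the theorems of Rademacher, Fubini and Lebesgue, mollification, and Stokes' theorem. No theory of quasiregular mappings or of branched coverings is needed. The degree appears only at the very end, to deal with the words ``sense-preserving'' in (c). In particular, (a)$\Leftrightarrow$(b) is proved without it.
\end{remark}

\begin{remark}
Several ingredients are known. Slicing by lines is a standard device. The identity \eqref{piola} is the classical Piola identity. It was tested against functions of the form $u\cdot(\eta\circ f)$ by Ball \cite{Ba}, by Onninen and Zhong \cite{OZ} in their proof of discreteness and openness, and by Tengvall \cite{Te} for BLD mappings. The expanding cut-off in Lemma~\ref{L} is borrowed from proofs of finite speed of propagation, as in Kruzhkov \cite{Kr}.

The closest relatives of Lemma~\ref{L} known to us are the Lipschitz estimates for push-forwards of functions in \cite[proof of Lemma~12]{KO} and \cite[Lemma~4.1]{PS}. Both assume from the start that the mapping is open and discrete. The inclusion \eqref{cover} and the estimate \eqref{radial} are known properties of BLD mappings \cite[Lemma~4.6 and Corollary~2.13]{MV}. The counting in Step~2 is in the spirit of the description of BLD mappings as regular mappings \cite[Theorem~4.5]{HR}. Step~3 is taken from Luisto \cite[Section~3]{Lu}, who credits the supremum argument to V\"ais\"al\"a; we include it for completeness. What we believe to be new is the direct proof of Lemma~\ref{L} from the analytic definition, and its use in place of Reshetnyak's theorem and path lifting.
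\end{remark}

We write $B(a,r)$ for an open ball, $\omega_n$ for the volume of the unit ball, and $\chi_A$ for the characteristic function of $A$. Curves are defined on compact intervals.

\section{Proof of Theorem~\ref{T1}}

The upper bound in \eqref{len} makes $f$ $M$-Lipschitz on each ball contained in $\Omega$. By Rademacher's theorem $f$ is differentiable a.e.

Fix a unit vector $h$. Let $E_h$ be the measurable set of those points $x$ at which $f$ is differentiable and $|Df(x)h|\notin[M^{-1},M]$. Given $z\in\R^n$, the function $g(t)=f(z+th)$ is locally Lipschitz on the open set $\{t: z+th\in\Omega\}$. For each interval $[s,t]$ in this set, \eqref{len} reads
$$
M^{-1}\leq \frac{1}{t-s}\int_s^t|g'(u)|\,du\leq M .
$$
So $M^{-1}\leq|g'|\leq M$ a.e., by Lebesgue's differentiation theorem. As $g'(t)=Df(z+th)h$ whenever $z+th\in E_h$, every line parallel to $h$ meets $E_h$ in a set of length zero. By Fubini's theorem $E_h$ is a null set.

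Discard the sets $E_h$ for $h$ in a countable dense subset of the unit sphere. At each remaining point of differentiability, \eqref{der} holds for these $h$, and hence for all $h$ by continuity and homogeneity.
\qed

\section{Proof of Theorem~\ref{T2}}

The implication (a)$\Rightarrow$(b) is immediate from Theorem~\ref{T1}.

\medskip
\noindent
{\bf Proof of (b)$\Rightarrow$(c).}
Assume (b). Then $f$ is $M$-Lipschitz on each ball contained in $\Omega$, which gives the upper bound in \eqref{len} for all curves. Also, $M^{-n}\leq J_f\leq M^n$ a.e.

\begin{lemma}
\label{L}
Let $A\subset\R^n$ be open, $v\in\R^n$ and $r>0$. If $B(a,r+M|v|)\subset\Omega$, then
\begin{equation}
\label{key}
\int_{B(a,r)}\chi_A(f(x))\,J_f(x)\,dx
\leq
\int_{B(a,r+M|v|)}\chi_A(f(x)-v)\,J_f(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $X=(Df)^{-1}v$, so that $|X|\leq M|v|$ a.e.\ by \eqref{der}. Every Lipschitz function $w$ with compact support in $\Omega$ satisfies
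\begin{equation}
\label{piola}
\int_\Omega (X\cdot\nabla w)\,J_f\,dx=0 .
\end{equation}
Indeed, by Cramer's rule this integral equals
$$
\sum_{i=1}^n v_i\int_\Omega df_1\wedge\dots\wedge df_{i-1}\wedge dw\wedge df_{i+1}\wedge\dots\wedge df_n .
$$
If $f$ and $w$ are smooth, each term vanishes by Stokes' theorem. The Lipschitz case follows by mollification and dominated convergence.

Take a smooth function $\eta:\R^n\to[0,1]$ with compact support in $A$, and a smooth non-increasing function $\varphi:\R\to[0,1]$ that vanishes on a neighborhood of $[r,\infty)$. For $0\leq t\leq 1$ let
$$
w_t(x)=\varphi\big(|x-a|-tM|v|\big)\,\eta\big(f(x)-tv\big).
$$
These Lipschitz functions are supported in a fixed compact subset of $B(a,r+M|v|)$, and they are smooth in $t$ with $\partial_t w_t$ bounded. Since $Df\,X=v$, the two terms containing $\nabla\eta$ cancel in $\partial_t w_t+X\cdot\nabla w_t$. Thus, for a.e.\ $x$,
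$$
\partial_t w_t+X\cdot\nabla w_t
=(-\varphi')\,\eta\,\Big(M|v|-X\cdot\frac{x-a}{|x-a|}\Big)\geq 0,
$$
where $\varphi'$ and $\eta$ have the same arguments as in $w_t$. Now \eqref{piola} and $J_f\geq 0$ give
$$
\frac{d}{dt}\int_\Omega w_t\,J_f\,dx
=\int_\Omega\big(\partial_t w_t+X\cdot\nabla w_t\big)J_f\,dx\geq 0 .
$$
Hence $\int w_0J_f\leq\int w_1J_f$, and the latter integral is at most the right side of \eqref{key}. Letting $\varphi\to\chi_{(-\infty,r)}$ and $\eta\to\chi_A$ pointwise, we obtain \eqref{key}.
\end{proof}

\noindent
{\em Step 1: $f$ is open.}
More precisely,
\begin{equation}
\label{cover}
B(f(a),\rho/M)\subset f(B(a,\rho))
\quad\text{whenever $B(a,\rho)\subset\Omega$.}
\end{equation}
Let $M|v|<\rho$. For small $\eps>0$, use \eqref{key} with $r=\eps$ and $A=B(f(a),\eps)$. The left side is positive, because $f^{-1}(A)$ is a neighborhood of $a$ and $J_f>0$ a.e. So the right side is positive too, and there is a point $x_\eps$ with
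$$
|x_\eps-a|<\eps+M|v|
\quad\text{and}\quad
|f(x_\eps)-v-f(a)|<\eps .
$$
A limit point $x$ of $x_\eps$ as $\eps\to0$ satisfies $|x-a|\leq M|v|<\rho$ and $f(x)=f(a)+v$. This proves \eqref{cover}.

\medskip
\noindent
{\em Step 2: $f$ is discrete.}
Let $B(a,2r)\subset\Omega$, and let $x_1,\dots,x_k\in B(a,r)$ be distinct points with the same image $y$. For small $\eps$ the balls $B(x_i,\eps/M)$ are disjoint, lie in $B(a,r)$, and are mapped into $A=B(y,\eps)$. So \eqref{key} and the bounds on $J_f$ give
$$
kM^{-n}\omega_n(\eps/M)^n\leq M^n\int_{B(a,2r)}\chi_A(f(x)-v)\,dx
\quad\text{for $|v|<r/M$.}
$$
Integrate over these $v$. Since $\int_{\R^n}\chi_A(f(x)-v)\,dv=\omega_n\eps^n$ for each $x$, we get
$$
kM^{-n}\omega_n(\eps/M)^n\cdot\omega_n(r/M)^n\leq M^n\omega_n\eps^n\cdot\omega_n(2r)^n ,
$$
that is, $k\leq 2^nM^{4n}$. Hence the fibers of $f$ are locally finite.

\medskip
\noindent
{\em Step 3: the lower bound in \eqref{len}.}
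Given $a\in\Omega$, use Step~2 to choose a ball $B(a,2\delta)\subset\Omega$ in which $a$ is the only preimage of $f(a)$. If $0<|x-a|<\delta$, then $B(x,|x-a|)\subset B(a,2\delta)\setminus\{a\}$. The image of $B(x,|x-a|)$ therefore omits $f(a)$, while by \eqref{cover} it contains $B(f(x),|x-a|/M)$. Consequently
\begin{equation}
\label{radial}
|x-a|\leq M|f(x)-f(a)|
\quad\text{for $x\in B(a,\delta)$.}
\end{equation}

Let $\gamma$ be any curve in $\Omega$, and let $[s,t]$ be a subinterval of its domain. Let $\tau$ be the supremum of those $u\in[s,t]$ for which
\begin{equation}
\label{chord}
|\gamma(u)-\gamma(s)|\leq M\,\ell\big(f\circ\gamma|_{[s,u]}\big).
\end{equation}
The left side is continuous in $u$ and the right side is non-decreasing, so \eqref{chord} holds for $u=\tau$. If $\tau<t$, then \eqref{radial} at $a=\gamma(\tau)$ and the triangle inequality give \eqref{chord} for $u$ slightly larger than $\tau$, which is impossible. Thus \eqref{chord} holds for $u=t$. Summing over the intervals $[s,t]$ of a partition and taking the supremum over partitions, we get $\ell(\gamma)\leq M\ell(f\circ\gamma)$.

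\medskip
Since (b) includes $J_f\geq0$, the equivalence (a)$\Leftrightarrow$(b) is now proved. What is left concerns only the orientation condition in (c).

\medskip
\noindent
{\em Step 4: $f$ is sense-preserving.}
Let $D\Subset\Omega$ be a domain and $y\in f(D)\setminus f(\partial D)$. Let $\eta\geq0$ be smooth, with $\int\eta=1$ and $\eta(y)>0$, and supported in a ball about $y$ that is disjoint from $f(\partial D)$. We use the integral formula for the degree,
$$
\deg(f,D,y)=\int_D\eta(f(x))\,J_f(x)\,dx .
$$
For smooth mappings this is the definition of the degree in \cite{He}, and it extends to locally Lipschitz mappings by mollification. The integral is positive, since $J_f>0$ a.e.\ and $\eta\circ f>0$ on a non-empty open subset of $D$. This proves (c).

\medskip
\noindent
{\bf Proof of (c)$\Rightarrow$(a).}
Only $J_f\geq0$ has to be checked. By Theorem~\ref{T1}, at almost every $x$ the derivative $Df(x)$ exists and is invertible. For such $x$ and small $r$, the linear homotopy between $f$ and $z\mapsto f(x)+Df(x)(z-x)$ omits the value $f(x)$ on $\partial B(x,r)$. Hence
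$$
\operatorname{sgn}J_f(x)=\deg\big(f,B(x,r),f(x)\big)>0 .
$$
This finishes the proof of Theorem~\ref{T2}.
\qed

\end{document}
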